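\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cSH}{\mathcal{SH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Exact Density Conditions for Shearlet Frames]{Irregular Shearlet Frames: Exact Density Conditions and Optimal Frame Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kittipoom, Kutyniok, and Lim proved that the parameter set of a shearlet frame has finite upper density, and that it has positive lower density if the frame has a homogeneous approximation property. We turn this theorem into a characterization, both of the sets and of the generators.

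A weighted set carries a frame with a smooth generator of compact support in space, or in frequency away from the vertical axis, and with finite admissibility constant if and only if it satisfies the two density conditions. The best possible frame bounds are given by two averaged densities of the set. We also find exactly those generators in $L^2(\RR^2)$ all of whose frames have positive lower density. For a real admissible generator, either all frames obey sharp density inequalities, or there are almost tight frames with arbitrarily large holes. For generators that are piecewise smooth on polygons, the second case occurs precisely when there is a jump across a horizontal segment, as for the Haar shearlet. The generators of the first kind do not form a linear space.
\end{abstract}

\maketitle

\section{Introduction}

Shearlets represent a bivariate function by parabolically scaled, sheared, and translated copies of one generator. They are used for data whose main features lie along curves. For computations one has to select a discrete set of parameters, and the selected system should be a frame.

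Kittipoom, Kutyniok, and Lim \cite{KKL11} showed that the frame property forces density conditions on the set of parameters, one of them under an additional hypothesis. This leaves three questions. Do the conditions suffice for the existence of a frame? How are the densities related to the frame bounds? For which generators can the additional hypothesis be dropped? We answer all three.

\subsection{Shearlet Systems and Their Densities}

The \emph{shearlet group} $\bS$ is the set $\RR^+\times\RR\times\RR^2$ with the product
\[
(a,s,t)(a',s',t')=(aa',\,s'+s\sqrt{a'},\,t'+M_{a',s'}t),\qquad
M_{a,s}=\begin{pmatrix}a&s\sqrt a\\0&\sqrt a\end{pmatrix}.
\]
For $x=(a,s,t)$ we abbreviate $M=M_{a,s}$. The group acts unitarily on $L^2(\RR^2)$ by
\[
\sigma(x)\psi=\psi_x=a^{3/4}\psi(M\cdot{}-t),
\]
and the \emph{shearlet transform} is $\cSH_\psi f(x)=\ip{f}{\psi_x}$. Let $\Lambda\subset\bS$ be discrete, by which we mean locally finite, and let $w:\Lambda\to\RR^+$. The associated \emph{weighted shearlet system} is
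\[
\cSH(\psi,\Lambda,w)=\{w(x)^{1/2}\psi_x:x\in\Lambda\}.
\]
We omit $w$ if $w\equiv1$. The system is a frame with bounds $0<A\le B<\infty$ if
\[
A\|f\|_2^2\le\int_\bS|\cSH_\psi f|^2\,d\mu\le B\|f\|_2^2\quad(f\in L^2(\RR^2)),
\qquad \mu=\sum_{x\in\Lambda}w(x)\delta_x .
\]
We identify $(\Lambda,w)$ with $\mu$. With the boxes $Q_h=[e^{-h/2},e^{h/2})\times[-\frac h2,\frac h2)^3$, the densities of \cite{KKL11} are
\[
\cD^-(\mu)=\liminf_{h\to\infty}\inf_{y\in\bS}\frac{\mu(yQ_h)}{h^4},\qquad
\cD^+(\mu)=\limsup_{h\to\infty}\sup_{y\in\bS}\frac{\mu(yQ_h)}{h^4}.
\]
Finally, put
\[
C_\psi^\pm=\int_{\pm\xi_1>0}\frac{|\hat\psi(\xi)|^2}{\xi_1^2}\,d\xi,\qquad C_\psi=\max\{C_\psi^+,C_\psi^-\}.
\]
We call $\psi$ \emph{admissible} if $C_\psi<\infty$, and \emph{balanced} if $0<C_\psi^+=C_\psi^-<\infty$. Every nonzero, real-valued, admissible function is balanced.

\subsection{Density Conditions: State of the Art}

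The main result of \cite{KKL11}, Theorem 5.1 there, follows the work of Heil and Kutyniok on wavelets \cite{HK03,HK07}. It states that an upper frame bound implies $\cD^+(\Lambda,w)<\infty$, and that an unweighted frame with the weak Homogeneous Approximation Property (HAP) has $\cD^-(\Lambda)>0$. The HAP is verified there for a class of generators which, up to normalization, is
\[
\cB_0=\{\psi:\hat\psi\in C_c^\infty(\{\xi_1\ne0\})\}.
\]
For general square-integrable representations, Gr\"ochenig \cite{Gro08} proved the HAP for \emph{nice} generators. In our setting these are the $\psi$ for which $\cSH_\psi f$ lies in the amalgam space $W(L^\infty,L^2)$ for all $f\in L^2(\RR^2)$.

Some hypothesis is needed. F\"uhr and Oussa \cite[Rem.~3.9]{FO22} obtained, by an abstract argument, a shearlet frame that uses no translations, and such a frame has $\cD^-=0$. Belti\c t\u a and van Velthoven \cite{BV26} recently found frames of zero density for unimodular solvable groups of exponential growth. These results produce some exceptional generator, but do not decide whether a given generator is exceptional.

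On the quantitative side, Kutyniok \cite{Kut07} related frame bounds, density, and the admissibility constant for a structured class of wavelet parameter sets on the line, and obtained existence results in that class. Enstad and van Velthoven \cite{EV26} proved inequalities of this type for Delone sets in general groups, using a dynamical notion of covolume. Their estimate for the lower frame bound assumes a nice generator.

\subsection{Main Contributions}

We attach to each weighted set two averaged densities with $\cD^-\le d^-\le d^+\le\cD^+$, and to each generator a \emph{defect} $\theta(\psi)\in[0,1]$. Every weighted frame with an admissible generator satisfies
\begin{equation}\label{eq:main}
A-\theta(\psi)B\ \le\ C_\psi\,d^-(\Lambda,w)\ \le\ C_\psi\,d^+(\Lambda,w)\ \le\ B .
\end{equation}
The main point of Theorem \ref{theo:main} is that this is optimal for each individual set and for each individual balanced generator.

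\begin{itemize}
\item \emph{Sets.} Every weighted set with $0<\cD^-\le\cD^+<\infty$, however sparse or irregular, carries frames with $C_\psi=1$ and bounds arbitrarily close to $d^-$ and $d^+$. The generator can be taken in $\cB_0$ or in $C_c^\infty(\RR^2)$. Thus the necessary conditions of \cite{KKL11} are also sufficient.
\item \emph{Generators.} Every balanced $\psi$ with $\theta(\psi)>0$ generates unweighted frames with $\cD^-=0$ and $A/B$ arbitrarily close to, or above, $\theta(\psi)$. It follows that a frame generator has only frames of positive lower density if and only if it is admissible and $\theta(\psi)=0$. For real generators the defect is $0$ or $1$.
\item \emph{Explicit cases.} For generators that are piecewise smooth on polygons, the defect vanishes exactly when there is no jump across a horizontal segment. In general, the admissible generators of defect zero do not form a linear space. Hence they are more numerous than the nice ones, and cannot be described by the finiteness of any norm.
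\end{itemize}

\subsection{Remaining Questions}

The defect is defined by an extremal problem, and we evaluate it only for the classes in Sections \ref{sec:class} and \ref{sec:examples}. We do not describe the sets that carry a frame with a completely arbitrary generator in $L^2(\RR^2)$. We also do not decide when the optimal bounds $d^\pm$ are attained.

\subsection{Outline}

Section \ref{sec:geometry} introduces the averaged densities, and Section \ref{sec:class} the defect. Section \ref{sec:approx} contains the approximation results behind our constructions. The main theorem is proved in Section \ref{sec:main} and applied in Section \ref{sec:examples}. The longer proofs are collected in Section \ref{sec:proofs}.

\section{Geometry of the Parameter Sets}\label{sec:geometry}

\subsection{The Group and Its Representation}

The group $\bS$ is solvable. Its left Haar measure is $dx=a^{-1}da\,ds\,dt$, and we write $|E|$ for the measure of $E$. We have $|Q_h|=h^4$ and $|Ex|=\Delta(x)|E|$ with $\Delta(x)=a^2$. The action on the Fourier side is
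\begin{equation}\label{eq:fourier}
\widehat{\psi_x}(\xi)=a^{-3/4}e^{-2\pi i\eta\cdot t}\hat\psi(\eta),\qquad
\eta=M^{-T}\xi=\Big(\frac{\xi_1}{a},\frac{\xi_2}{\sqrt a}-\frac{s\xi_1}{a}\Big).
\end{equation}
Let $P_\pm$ be the projections onto the functions with spectrum in $\{\pm\xi_1>0\}$. The theorems of Plancherel and Tonelli give
\begin{equation}\label{eq:calderon}
\int_\bS|\cSH_\psi f(x)|^2dx=C_\psi^+\|P_+f\|_2^2+C_\psi^-\|P_-f\|_2^2 ,
\end{equation}
infinite values being allowed; see \cite[Thm.~2.3]{KKL11}. A bounded operator commuting with $\sigma$ is a Fourier multiplier that is invariant under all $M^T$. Hence it is a linear combination of $P_+$ and $P_-$.

For a positive Radon measure $\mu$ on $\bS$ we define $T_\mu$ by $\ip{T_\mu f}{f}=\int|\cSH_\psi f|^2d\mu$, whenever this form is bounded. We write $g\otimes g$ for the operator $f\mapsto\ip fg g$.

\subsection{Averaged Shearlet Density}

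Boxes detect whether a density is positive or finite, but they do not give the right constants (Proposition \ref{prop:boxes}). We therefore optimize over all ways of averaging. This follows Gabardo's description of Beurling densities by convolution inequalities \cite{Gab13} and the Leptin densities of \cite{PRS22}.

\begin{definition}
A \emph{window} is a bounded, compactly supported Borel function $\varphi\ge0$ on $\bS$ with $\int\varphi=1$. For a positive Radon measure $\mu$, put $\mu_\varphi(y)=\int\varphi(y^{-1}x)\,d\mu(x)$. The \emph{lower and upper averaged densities} of $\mu$ are
\[
d^-(\mu)=\sup_\varphi\inf_{y\in\bS}\mu_\varphi(y),\qquad
d^+(\mu)=\inf_\varphi\sup_{y\in\bS}\mu_\varphi(y).
\]
\end{definition}

\begin{lem}\label{lem:dens}
For every positive Radon measure the following hold.
\begin{itemize}
\item[(i)] $\cD^-\le d^-$ and $d^+\le\cD^+$.
\item[(ii)] $d^+<\infty$ if and only if $\cD^+<\infty$. In this case $\mu_\varphi$ is bounded for every window $\varphi$.
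\item[(iii)] $d^->0$ if and only if $\cD^->0$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), use the windows $h^{-4}1_{Q_h}$. Now fix a window $\varphi$ and a symmetric compact set $K\supset\supp\varphi$. By the group law there is $c\ge1$ with $Q_hK\subset Q_{ch}$ for all $h\ge1$. The number $\gamma=\int\varphi(y^{-1}x)\,dy>0$ does not depend on $x$. Integrating $\mu_\varphi$ over $yQ_{ch}$ and over $yQ_h$, we obtain
\[
\gamma\,\mu(yQ_h)\le(ch)^4\sup\mu_\varphi,\qquad h^4\inf\mu_\varphi\le\gamma\,\mu(yQ_{ch})\qquad(y\in\bS,\ h\ge1).
\]
Together with (i), these estimates prove (ii) and (iii).
\end{proof}

\section{The Exact Class of Shearlet Generators}\label{sec:class}

\subsection{The Defect}

For a self-adjoint trace class operator $R$, put
\[
F_R(x)=\ip{R\psi_x}{\psi_x}.
\]
If $R=\sum_ic_i\,f_i\otimes f_i$ is a spectral decomposition, then $F_R=\sum_ic_i|\cSH_\psi f_i|^2$. The function $F_R$ is continuous, and
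\begin{equation}\label{eq:FR}
F_{\sigma(y)R\sigma(y)^*}(x)=F_R(y^{-1}x),\qquad \int F_R\,d\mu=\tr(RT_\mu)
\end{equation}
whenever $T_\mu$ is bounded.

\begin{definition}
A \emph{test pair} for $\psi\in L^2(\RR^2)$ consists of positive trace class operators $R_1,R_2$ such that $\tr R_1=1$ and $F_{R_1}\le F_{R_2}$ outside some compact subset of $\bS$. The \emph{defect} of $\psi$ is
\[
\theta(\psi)=\inf\{\tr R_2:(R_1,R_2)\text{ is a test pair for }\psi\}.
\]
We denote by $\cB_*$ the set of admissible $\psi$ with $\theta(\psi)=0$.
\end{definition}

The choice $R_1=R_2$ shows that $\theta(\psi)\le1$. The idea of bounding a density with an auxiliary function that is nonpositive outside a compact set is borrowed from Beurling--Selberg minorants and from linear programming bounds such as those of \cite{CE03}.

\subsection{Basic Properties}

Let $U$ be a relatively compact open neighborhood of the identity, and put $\Phi^\sharp(y)=\sup_{x\in yU}|\Phi(x)|$. The amalgam space $W(L^\infty,L^p)$ consists of the $\Phi$ with $\Phi^\sharp\in L^p(\bS)$. It does not depend on $U$. The next lemma is a dual form of the tail estimate in \cite[Lem.~1]{Gro08}.

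\begin{lem}\label{lem:amalgam}
Let $\psi\ne0$, and let $R_1,R_2$ be positive trace class operators with $\tr R_1=1$. If $F_{R_1}\le F_{R_2}+\Phi$ for some $\Phi\in W(L^\infty,L^1)$, then $\theta(\psi)\le\tr R_2$. In particular, $\theta(\psi)=0$ if $\cSH_\psi f\in W(L^\infty,L^2)$ for a single $f\ne0$.
\end{lem}

\begin{proof}
Take $U$ symmetric and so small that $|\ip{\psi_u}{\psi}|^2\ge\|\psi\|_2^4/2$ for $u\in U$. For compact $K$, let
\[
R_K=\frac{2}{|U|\,\|\psi\|_2^4}\int_{\bS\setminus K}\Phi^\sharp(y)\,\psi_y\otimes\psi_y\,dy .
\]
If $x\notin K\overline U$, then restricting the integral to $xU$ gives $F_{R_K}(x)\ge\Phi(x)$. So $(R_1,R_2+R_K)$ is a test pair, and $\tr R_K\to0$ as $K$ exhausts $\bS$. For the last claim, normalize $f$ and take $R_1=f\otimes f$ and $R_2=0$.
\end{proof}

Thus $\cB_*$ contains all nice generators. It contains $\cB_0$ as well, since for $\psi\in\cB_0$ the function $\cSH_\psi\psi$ has compact support in $(a,s)$ and decays rapidly in $t$.

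For real generators there is a zero-one law, proved in Subsection \ref{proof:zeroone}.

\begin{prop}\label{prop:zeroone}
Let $\psi$ be real-valued. If there is a self-adjoint trace class operator $R$ with $\tr R>0$ and $F_R\le0$ outside a compact set, then $\theta(\psi)=0$. Otherwise $\theta(\psi)=1$.
\end{prop}

\section{Approximation of Frame Operators}\label{sec:approx}

\subsection{Adapting the Generator to a Window}

The first result provides generators whose frame operator almost fails to distinguish a measure $\mu$ from its average $\mu_\varphi$. It is proved in Subsection \ref{proof:average}.

\begin{prop}\label{prop:average}
Let $\varphi_1,\varphi_2$ be windows and let $\eps>0$. There is a real-valued $\psi\in\cB_*$ with $C_\psi=1$ and the following property. If $\varphi\in\{\varphi_1,\varphi_2\}$ and $\mu$ is a positive Radon measure with $0\le m\le\mu_\varphi\le m'<\infty$, then
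\[
\big(\sqrt m-\eps\sqrt{m'}\big)\|f\|_2\le\|\cSH_\psi f\|_{L^2(\mu)}\le(1+\eps)\sqrt{m'}\,\|f\|_2\qquad(f\in L^2(\RR^2)).
\]
One can choose $\psi$ in $\cB_0$, and one can also choose it in $C_c^\infty(\RR^2)$.
\end{prop}

\begin{corollary}\label{cor:order}
Every positive Radon measure satisfies $d^-\le d^+$.
\end{corollary}

\begin{proof}
We may assume $d^+<\infty$, so that all $\mu_\varphi$ are bounded. Combine the lower estimate for $\varphi_1$ with the upper estimate for $\varphi_2$, and let $\eps\to0$. This gives $\inf\mu_{\varphi_1}\le\sup\mu_{\varphi_2}$.
\end{proof}

\subsection{Compensating for a Hole}

The second result explains the meaning of the defect. It is the proportion of the identity that remote shearlets can restore after all parameters in a compact set have been removed.

\begin{prop}\label{prop:hole}
Let $C_\psi^+=C_\psi^-=1$, let $K\subset\bS$ be compact, and let $\eps>0$. There are a positive Radon measure $\nu$, which vanishes on $K$ and equals Haar measure outside a compact set, and a finite rank operator $N$ such that
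\[
0\le N\le(1-\theta(\psi))I,\qquad\|I-T_\nu-N\|<\eps .
\]
\end{prop}

\begin{proof}
Write $\theta=\theta(\psi)$. Let $\mathcal M$ be the convex set of positive Radon measures that vanish on $K$ and equal Haar measure outside some compact set. Let $\mathcal N$ be the convex set of finite rank operators with $0\le N\le(1-\theta)I$. By \eqref{eq:calderon}, for $\nu\in\mathcal M$ the operator $I-T_\nu$ is the integral of $\psi_x\otimes\psi_x$ against a finite signed measure. Hence it is compact.

Suppose that $\{I-T_\nu:\nu\in\mathcal M\}$ has positive distance from $\mathcal N$. We separate the two sets in the real Banach space of compact self-adjoint operators. This yields a self-adjoint trace class operator $R$, with positive and negative parts $R_\pm$, such that
\[
(1-\theta)\tr R_+=\sup_{N\in\mathcal N}\tr(RN)<\inf_{\nu\in\mathcal M}\Big(\tr R-\int F_R\,d\nu\Big).
\]
We may add to $\nu$ an arbitrarily large point mass at any $x\notin K$. Therefore $F_R\le0$ outside $K$. Next take for $\nu$ the restriction of Haar measure to $\bS\setminus Q_h$. Since $F_R\in L^1(\bS)$, letting $h\to\infty$ shows that the infimum is at most $\tr R$. Hence $\tr R_-<\theta\tr R_+$. But $(R_+,R_-)$, divided by $\tr R_+$, is a test pair. This contradicts the definition of $\theta$.
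\end{proof}

\subsection{Removing the Weights}

We use Bownik's sharpening \cite[Cor.~7.7]{Bow24} of the discretization theorem of Freeman and Speegle \cite{FS19}. It states the following. \emph{Let $(\phi_x)_{x\in X}$ be a norm-bounded continuous frame for a separable Hilbert space, with bounds $A$ and $B$, and let $0<\eps<1$. Then there are $c>0$ and a sequence $(x_n)$ in $X$, possibly with repetitions, such that $(\phi_{x_n})$ is a frame with bounds $(1-\eps)c$ and $(1+\eps)cB/A$.}

\begin{lem}\label{lem:sample}
Let $\mu$ be a positive Radon measure carried by an open set $X\subset\bS$. Suppose that $AI\le T_\mu\le BI$ and $0<\rho<A/B$. Then there is a discrete set $\Lambda\subset X$ such that $\cSH(\psi,\Lambda)$ is a frame with bounds $A',B'$ satisfying $A'/B'\ge\rho$.
\end{lem}

\begin{proof}
Apply the quoted result with a small $\eps$. Since $X$ is open, there are distinct points $x_n'\in X$ for which $\delta^2=\sum_n\|\psi_{x_n}-\psi_{x_n'}\|_2^2$ is as small as we wish. Passing to these points changes the square roots of the frame bounds by at most $\delta$. The set $\Lambda=\{x_n'\}$ is locally finite, because the upper frame bound, tested on $\psi_y$, allows only finitely many points near $y$.
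\end{proof}

\section{Necessary and Sufficient Conditions for Irregular Shearlet Frames}\label{sec:main}

We can now prove \eqref{eq:main} together with its two converses.

\begin{theorem}\label{theo:main}\leavevmode
\begin{itemize}
\item[(i)] Let $0\ne\psi\in L^2(\RR^2)$, and let $\cSH(\psi,\Lambda,w)$ have the upper frame bound $B$. Then $d^+(\Lambda,w)\le B/C_\psi$. If $\psi$ is not admissible, then $\cD^-(\Lambda,w)=0$. If $\psi$ is admissible and $A$ is a lower frame bound, then
\[
A-\theta(\psi)B\le C_\psi\,d^-(\Lambda,w)\le C_\psi\,d^+(\Lambda,w)\le B .
\]
\item[(ii)] Let $0<\cD^-(\Lambda,w)\le\cD^+(\Lambda,w)<\infty$ and $0<\eps<1$. There is a real-valued $\psi\in\cB_*$ with $C_\psi=1$ such that $\cSH(\psi,\Lambda,w)$ is a frame with bounds
\[
(1-\eps)\,d^-(\Lambda,w)\qquad\text{and}\qquad(1+\eps)\,d^+(\Lambda,w).
\]
One can choose $\psi$ in $\cB_0$, and one can also choose it in $C_c^\infty(\RR^2)$.
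\item[(iii)] Let $\psi$ be balanced and $0<\rho<\theta(\psi)$. There is a discrete set $\Lambda$ such that $\cSH(\psi,\Lambda)$ is a frame with $A/B\ge\rho$, and $\Lambda$ misses a left translate of every compact set. In particular, $\cD^-(\Lambda)=d^-(\Lambda)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i). Let $\mu$ be the measure of $(\Lambda,w)$. By \eqref{eq:calderon} there is a unit vector $f$ such that $F=|\cSH_\psi f|^2$ has integral $C_\psi$. The upper frame bound for $\sigma(y)f$ reads $\int F(y^{-1}x)\,d\mu(x)\le B$. For large compact $K$, the window $F1_K/\int_KF$ thus gives $d^+\le B/\int_KF$. Hence $d^+\le B/C_\psi$. If $C_\psi=\infty$, then $\cD^-\le d^-\le d^+=0$ by Lemma \ref{lem:dens} and Corollary \ref{cor:order}.

Now let $\psi$ be admissible and let $(R_1,R_2)$ be a test pair. The function $\Phi=\max\{F_{R_1}-F_{R_2},0\}$ is continuous and compactly supported, and $\int\Phi\le\int F_{R_1}\le C_\psi$. By \eqref{eq:FR}, for every $y\in\bS$,
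\[
\int\Phi(y^{-1}x)\,d\mu(x)\ge\tr\big(\sigma(y)(R_1-R_2)\sigma(y)^*T_\mu\big)\ge A-B\tr R_2 .
\]
If the right side is positive, then $\Phi/\int\Phi$ is a window, and we obtain $C_\psi d^-\ge A-B\tr R_2$. Otherwise this inequality is trivial. It remains to take the infimum over all test pairs.

(ii). By Lemma \ref{lem:dens} and Corollary \ref{cor:order}, we have $0<d^-\le d^+<\infty$, and every $\mu_\varphi$ is bounded. Choose windows with $\inf\mu_{\varphi_1}>(1-\eps)d^-$ and $\sup\mu_{\varphi_2}<(1+\eps)d^+$. Then apply Proposition \ref{prop:average} with a sufficiently small parameter.

(iii). Normalize $C_\psi=1$, write $\theta=\theta(\psi)$, and choose $\eps>0$ with $(\theta-2\eps)/(1+\eps)>\rho$. For $n\ge1$, let $\nu_n$ and $N_n$ be given by Proposition \ref{prop:hole} for the set $\overline{Q_n}$ and the tolerance $2^{-n}\eps$. Let $L_n\supset\overline{Q_n}$ be a compact set outside which $\nu_n$ is Haar measure.

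The operators $\sigma(1,0,t)$ tend weakly to $0$ as $|t|\to\infty$. We can therefore choose $y_n=(1,0,t_n)$ inductively with two properties. First, $y_nL_n$ is disjoint from $Q_n$ and from $y_kL_k$ for $k<n$. Second, the projections $\Pi_n$ onto the finite-dimensional ranges of $N_n'=\sigma(y_n)N_n\sigma(y_n)^*$ satisfy
\[
\|\Pi_n\Pi_k\|\le2^{-n-k}\eps\qquad(k<n).
\]
The norm of $\sum_n\Pi_n$ equals that of the operator matrix $(\Pi_n\Pi_k)_{n,k}$, which is at most $1+\eps$ by Schur's test. Hence
\[
0\le\sum_nN_n'\le(1-\theta)(1+\eps)I .
\]

Let $\mu$ be the left translate of $\nu_n$ by $y_n$ on each set $y_nL_n$, and Haar measure elsewhere. These sets are disjoint and locally finite, and $|\cSH_\psi f|^2$ is integrable. Thus $\mu$ is a Radon measure, and
\[
\int|\cSH_\psi f|^2d\mu=\|f\|_2^2-\sum_n\ip{\sigma(y_n)(I-T_{\nu_n})\sigma(y_n)^*f}{f}.
\]
The last sum differs from $\sum_n\ip{N_n'f}{f}$ by at most $\eps\|f\|_2^2$. Consequently $(\theta-2\eps)I\le T_\mu\le(1+\eps)I$. The measure $\mu$ is carried by the open set $\bS\setminus\bigcup_ny_n\overline{Q_n}$, so Lemma \ref{lem:sample} provides $\Lambda$. Since every compact set lies in some $Q_n$, the proof is complete.
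\end{proof}

Parts (i) and (ii), with Lemma \ref{lem:dens}, characterize the sets.

\begin{corollary}\label{cor:sets}
For a discrete weighted set $(\Lambda,w)$ the following are equivalent.
\begin{itemize}
\item[(a)] $0<\cD^-(\Lambda,w)\le\cD^+(\Lambda,w)<\infty$.
\item[(b)] $\cSH(\psi,\Lambda,w)$ is a frame for some $\psi\in\cB_0$.
\item[(c)] $\cSH(\psi,\Lambda,w)$ is a frame for some $\psi\in\cB_*$.
\end{itemize}
In this case the infimum of $B/A$ over either class of generators is $d^+(\Lambda,w)/d^-(\Lambda,w)$. In particular, it is $1$ if $\cD^-(\Lambda,w)=\cD^+(\Lambda,w)$.
\end{corollary}

The same holds for the class of admissible functions in $C_c^\infty(\RR^2)$, which is contained in $\cB_*$ by Theorem \ref{theo:compact} below.

Next we characterize the generators. Only those that generate some frame are of interest. By \eqref{eq:calderon} and Lemma \ref{lem:sample}, this includes every admissible $\psi$ with $C_\psi^\pm>0$.

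\begin{corollary}\label{cor:generators}
Let $\psi\in L^2(\RR^2)$ generate at least one weighted shearlet frame. The following are equivalent.
\begin{itemize}
\item[(a)] $\psi\in\cB_*$.
\item[(b)] $\psi$ is admissible, and every frame $\cSH(\psi,\Lambda,w)$ satisfies $A\le C_\psi d^-\le C_\psi d^+\le B$.
\item[(c)] Every frame $\cSH(\psi,\Lambda,w)$ has $\cD^-(\Lambda,w)>0$.
\item[(d)] Every unweighted frame $\cSH(\psi,\Lambda)$ has $\cD^-(\Lambda)>0$.
\end{itemize}
If $\psi$ is real-valued and admissible and these conditions fail, then for every $\eps>0$ there is an unweighted frame $\cSH(\psi,\Lambda)$ with $B/A\le1+\eps$ and $\cD^-(\Lambda)=0$.
\end{corollary}

\begin{proof}
Theorem \ref{theo:main}(i) and Lemma \ref{lem:dens} give (a) $\Rightarrow$ (b) $\Rightarrow$ (c), and (c) $\Rightarrow$ (d) is trivial. Assume (d). By Lemma \ref{lem:sample}, $\psi$ generates an unweighted frame. So $\psi$ is admissible by Theorem \ref{theo:main}(i), and completeness of the frame gives $C_\psi^\pm>0$.

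The invertible operator $Z=(C_\psi^+)^{-1/2}P_++(C_\psi^-)^{-1/2}P_-$ commutes with $\sigma$. Hence the balanced function $Z\psi$ generates frames on the same sets as $\psi$, and Theorem \ref{theo:main}(iii) forces $\theta(Z\psi)=0$. If $(R_1,R_2)$ is a test pair for $Z\psi$, then $(ZR_1Z,ZR_2Z)$, divided by $\tr(ZR_1Z)\ge1/C_\psi$, is one for $\psi$. Thus $\theta(\psi)=0$, which is (a).

The final claim follows from Proposition \ref{prop:zeroone} and Theorem \ref{theo:main}(iii).
\end{proof}

\section{Density Analysis of Particular Generators and Sets}\label{sec:examples}

\subsection{Compactly Supported Shearlets}

A nonzero, compactly supported $\psi\in L^2(\RR^2)$ has an analytic Fourier transform. Hence $C_\psi^\pm>0$, and $\psi$ is admissible if and only if its integral over almost every horizontal line vanishes. For such generators the regularity in the vertical direction decides the matter. The following result is proved in Subsection \ref{proof:compact}.

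\begin{theorem}\label{theo:compact}
Let $\psi\ne0$ be bounded and compactly supported, with $\int\psi(p,r)\,dp=0$ for all $r\in\RR$.
\begin{itemize}
\item[(i)] If $\|\psi(\cdot,r)-\psi(\cdot,r')\|_{L^1(\RR)}\le C|r-r'|^\gamma$ for some $\gamma\in(0,1]$ and all $r,r'$, then $\theta(\psi)=0$.
\item[(ii)] If $\partial_2\psi$ is a finite measure whose restriction to some horizontal line is nonzero, then $\theta(\psi)>0$.
\end{itemize}
\end{theorem}

\begin{corollary}
Let $\psi\ne0$ be admissible and a finite sum of functions $\phi\,1_E$, where $\phi\in C^1(\RR^2)$ and $E$ is a bounded polygon. Then all frames generated by $\psi$ have positive lower density if and only if $\psi$ has no jump across any horizontal segment.
\end{corollary}

\begin{proof}
The measure $\partial_2\psi$ is the sum of a bounded function and of measures with bounded density on the edges. If there is a jump across a horizontal segment, then Theorem \ref{theo:compact}(ii) applies. Otherwise $|\partial_2\psi|(\RR\times[r,r'])\le C(r'-r)$. After a change of $\psi$ on finitely many lines, part (i) then applies with $\gamma=1$. Now use Corollary \ref{cor:generators}.
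\end{proof}

For example, let $\psi_1=1_{[0,1/2)}-1_{[1/2,1)}$. The Haar shearlet $\psi_1(p)1_{[0,1)}(r)$ generates unweighted frames with $B/A$ arbitrarily close to $1$ whose parameter sets have arbitrarily large holes. If $1_{[0,1)}$ is replaced by the hat function, then every weighted frame obeys the sharp inequalities of Corollary \ref{cor:generators}(b).

\subsection{The Class $\cB_*$ Is Not a Function Space}

One might hope to replace the condition $\theta(\psi)=0$ by membership in a suitable space of well-localized functions. The next result, proved in Subsection \ref{proof:nonlinear}, rules this out.

\begin{prop}\label{prop:nonlinear}
There are real-valued $\psi',\psi''\in\cB_*$ with $\theta(\psi'-\psi'')=1$. In particular, $\cB_*$ is not a linear space, and it strictly contains the space of nice generators.
\end{prop}

\subsection{Discussion of the Box Densities}

Finally, neither of the outer inequalities in Corollary \ref{cor:generators}(b) remains true if $d^\pm$ is replaced by $\cD^\pm$.

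\begin{prop}\label{prop:boxes}
For every $0<\eps<1$ there is a frame $\cSH(\psi,\Lambda,w)$ with $\psi\in\cB_0$, $C_\psi=1$, and bounds $1\pm\eps$, such that $\cD^-(\Lambda,w)\le1-2^{-1/2}$ and $\cD^+(\Lambda,w)\ge1+2^{-1/2}$.
\end{prop}

\begin{proof}
Let $d\mu=(1+\cos\log|s|)\,dx$. Let $\varphi$ equal $(4\pi\sqrt a)^{-1}$ on the set where $1\le a\le e^{4\pi}$, $0\le s\le\sqrt a$, and $t\in[0,1]^2$, and let it vanish elsewhere. Then $\varphi$ is a window, and
\[
\mu_\varphi(a,s,t)=\frac1{4\pi}\int_0^1\!\int_0^{4\pi}\Big(1+\cos\big(\tfrac r2+\log|s+q|\big)\Big)\,dr\,dq=1 .
\]
Proposition \ref{prop:average} gives $\psi\in\cB_0$ with $C_\psi=1$ and $\|T_\mu-I\|\le\eps/2$. On the other hand,
\[
\frac{\mu(Q_n)}{n^4}=1+\operatorname{Re}\frac{(n/2)^i}{1+i},
\]
and this sequence has the limit points $1\pm2^{-1/2}$.

Partition each $Q_n\setminus Q_{n-1}$, $n\ge1$, into finitely many Borel sets on which $\psi_x\otimes\psi_x$ varies by at most $2^{-n-1}\eps/\mu(Q_n)$ in norm. Move the mass of each piece to one of its points. This changes $T_\mu$ by at most $\eps/2$ and preserves every $\mu(Q_n)$.
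\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:class}}

\subsubsection{Proof of Proposition \ref{prop:zeroone}}\label{proof:zeroone}

If $\theta(\psi)<1$, then $R=R_1-R_2$ has the stated properties for a suitable test pair. So it suffices to show that the existence of $R$ implies $\theta(\psi)=0$.

Let $J$ denote complex conjugation. Since $J\psi_x=\psi_x$, we have $F_{JRJ}=F_R$. Moreover $JP_+=P_-J$. After replacing $R$ by a positive multiple of $R+JRJ$, we may thus assume that $\tr(RP_\pm)=\frac12$. Choose a positive trace class operator $R_0$ with $\tr(R_0P_\pm)=\frac12$, and put $Z=R-R_0$.

We claim that $0$ lies in the trace norm closure of the convex hull of $\{\sigma(y)Z\sigma(y)^*:y\in\bS\}$. This is an instance of the Glicksberg--Reiter theorem (cf.\ \cite{Rei68}), and we include the argument. If the claim fails, there is a bounded self-adjoint $X$ with
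\[
\tr(\sigma(y)^*X\sigma(y)Z)\ge1\qquad(y\in\bS).
\]
The group acts by continuous affine maps on the weak$^*$ closed convex hull of the operators $\sigma(y)^*X\sigma(y)$, which is weak$^*$ compact. Every such action of a solvable group has a fixed point \cite{Day61}. A fixed point $X_0$ commutes with $\sigma$, so it is a linear combination of $P_+$ and $P_-$. Then $\tr(X_0Z)=0$, whereas $\tr(X_0Z)\ge1$. This proves the claim.

Given $\eps>0$, we thus find a finite convex combination
\[
R'=\sum_ic_i\,\sigma(y_i)R\sigma(y_i)^*=R_0'+Z',
\]
where $R_0'\ge0$, $\tr R_0'=1$, and $Z'$ has trace norm less than $\eps$. By \eqref{eq:FR}, $F_{R'}\le0$ outside a compact set. Hence $(R_0'+Z'_+,Z'_-)$, divided by $1+\tr Z'_+$, is a test pair. It shows that $\theta(\psi)<\eps$. \qed

\subsection{Proofs for Section \ref{sec:approx}}

\subsubsection{Proof of Proposition \ref{prop:average}}\label{proof:average}

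On the real admissible functions consider the norm $\|g\|_*=C_g^{1/2}$ and the representation
\[
\tau(x)=\Delta(x)^{1/2}\sigma(x).
\]
We first construct almost invariant vectors for $\tau$, in the spirit of Reiter's condition \cite{Rei68}. We then smooth them by a group convolution, as in \cite{Gro08}. Fix $0<\delta<1$ and a compact set $K$ containing $Q_1$ and the two sets $(\supp\varphi_i)Q_1$.

\emph{Step 1: Almost invariant vectors.} Use the coordinates $\xi=e^r(1,q)$ on $\{\xi_1>0\}$, so that $\xi_1^{-2}d\xi=dr\,dq$. A real function $g$ is determined by $\Psi(r,q)=\hat g(\xi)$, and $\|g\|_*=\|\Psi\|_2$. By \eqref{eq:fourier}, $\tau(x)$ acts as the isometry
\[
\Psi(r,q)\longmapsto a^{1/4}e^{-2\pi i\,t\cdot M^{-T}\xi}\,\Psi(r-\log a,\sqrt a\,q-s).
\]
For large $L$, let $\Psi_L=L^{-1}q^{-1/2}$ on the set
\[
E_L=\{(r,q):-4L\le r\le-3L,\ e^L\le q\le e^{2L}\},
\]
and let $\Psi_L=0$ elsewhere. Then $\|\Psi_L\|_2=1$, and $|\xi|\le2e^{-L}$ on $E_L$. Let $E_L'$ be the part of $E_L$ on which $r$ and $\log q$ have distance at least $c$ from the ends of their ranges. For a suitable $c=c(K)$ we have
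\[
\tau(x)\Psi_L=(1+O(e^{-L}))\Psi_L\quad\text{on }E_L',\text{ uniformly for }x\in K.
\]
Since $\int_{E_L'}\Psi_L^2=(1-2c/L)^2\to1$ and $\tau(x)$ is isometric, $\|\tau(x)\Psi_L-\Psi_L\|_2\to0$ uniformly on $K$.

The real function corresponding to $\Psi_L$ has the form $\partial_1\zeta$ with a real $\zeta\in L^2(\RR^2)$, and $\|\partial_1\zeta\|_*=\sqrt2\,\pi\|\zeta\|_2$. Approximate $\zeta$ in $L^2$ by real functions from $\cB_0$ or from $C_c^\infty(\RR^2)$. In this way we obtain a real $\psi_0$ in the class of our choice with
\[
\|\psi_0\|_*=1,\qquad\|g_v\|_*\le\delta\quad(v\in K),\qquad\text{where }g_v=\tau(v)\psi_0-\psi_0 .
\]

\emph{Step 2: Smoothing.} Put $\psi=\int_{Q_1}\tau(v)\psi_0\,dv$. This function is real and lies in the same class as $\psi_0$. Since $|Q_1|=1$, we have $\|\psi-\psi_0\|_*\le\delta$. The Cauchy--Schwarz inequality gives $|\cSH_\psi f(x)|^2\le C\int_{xQ_1}|\cSH_{\psi_0}f|^2$. Hence $\cSH_\psi f\in W(L^\infty,L^2)$, and $\psi\in\cB_*$ by Lemma \ref{lem:amalgam}.

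\emph{Step 3: Comparison of $\mu$ with $\mu_\varphi$.} Let $\varphi$ be one of the two windows. Then $d\varrho(u)=\varphi(u^{-1})\Delta(u)^{-1}du$ is a probability measure. For every $g$ we have $\cSH_{\tau(u)g}f(x)=\Delta(u)^{1/2}\cSH_gf(xu)$. The substitution $y=xu$ therefore yields
\begin{equation}\label{eq:swap}
\iint|\cSH_{\tau(u)g}f(x)|^2\,d\varrho(u)\,d\mu(x)=\int|\cSH_gf(y)|^2\mu_\varphi(y)\,dy .
\end{equation}
For $u\in\supp\varrho$, the set $u^{-1}Q_1$ has measure $1$ and lies in $K$. Moreover,
\[
\psi-\tau(u)\psi_0=\int_{u^{-1}Q_1}\tau(u)g_v\,dv .
\]
Using the Cauchy--Schwarz inequality, then \eqref{eq:swap} and \eqref{eq:calderon}, we obtain
\begin{align*}
\iint|\cSH_\psi f(x)-\cSH_{\tau(u)\psi_0}f(x)|^2\,d\varrho(u)\,d\mu(x)
&\le\int_K\int|\cSH_{g_v}f(y)|^2\mu_\varphi(y)\,dy\,dv\\
&\le|K|\,m'\delta^2\|f\|_2^2 .
\end{align*}
For $g=\psi_0$, the quantity \eqref{eq:swap} lies between $m\|f\|_2^2$ and $m'\|f\|_2^2$. The triangle inequality in $L^2(\varrho\times\mu)$ now gives
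\[
\big(\sqrt m-\delta\sqrt{|K|m'}\big)\|f\|_2\le\|\cSH_\psi f\|_{L^2(\mu)}\le\big(1+\delta\sqrt{|K|}\big)\sqrt{m'}\,\|f\|_2 .
\]
Finally, divide $\psi$ by $\|\psi\|_*\in[1-\delta,1+\delta]$. Since $K$ does not depend on $\delta$, the claim follows for small $\delta$. \qed

\subsection{Proofs for Section \ref{sec:examples}}

\subsubsection{Proof of Theorem \ref{theo:compact}}\label{proof:compact}

(i). Fix $0\ne g\in C_c^\infty(\RR^2)$ and put $f=g-g(\cdot+e_1)\ne0$. By Lemma \ref{lem:amalgam}, it suffices to show that $\cSH_\psi f\in W(L^\infty,L^2)$. Let $\Omega$ be a centered square containing the $1$-neighborhoods of $\supp g$ and $\supp\psi$. Set
\[
k=\min\{a^{1/8},a^{-7/4}\},\qquad\ell=\frac{1+a}{1+a+|s|}.
\]
Let $G\in C^1$ and $\phi$ be supported in $\Omega$, where $\|\phi\|_\infty\le2\|\psi\|_\infty$ and $\phi$ has integral zero on each horizontal line. Write
\[
\mathcal I(G,\phi)=a^{3/4}\int G(z)\overline{\phi(Mz-t)}\,dz,\qquad[\phi]=\sup_r\|\phi(\cdot,r)\|_1 .
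\]
After the substitution $(p,r)=Mz-t$, this is $a^{-3/4}$ times an integral over $(M\Omega-t)\cap\Omega$. The horizontal sections of this set have length $\lesssim\min\{1,a\}$. Its height is $\lesssim\ell$, because $p+t_1=az_1+s(r+t_2)$. For $a\le1$ it follows that
\[
|\mathcal I(G,\phi)|\lesssim a^{-3/4}\ell\,\|G\|_\infty\min\{a,[\phi]\}.
\]
For $a\ge1$ we first integrate by parts in $z_1$. The horizontal primitive of $\phi$ is supported in $\Omega$ and bounded by $[\phi]$, so
\[
|\mathcal I(G,\phi)|\lesssim a^{-7/4}\ell\,\|\partial_1G\|_\infty[\phi].
\]
Since $\min\{a,[\phi]\}\le a^{7/8}[\phi]^{1/8}$ and $[\phi]\lesssim1$, in both cases
\begin{equation}\label{eq:I}
|\mathcal I(G,\phi)|\lesssim k\,\ell\,\|G\|_{C^1}[\phi]^{1/8}.
\end{equation}

We claim that
\begin{equation}\label{eq:decay}
|\cSH_\psi f(a,s,t)|\lesssim k\,\ell^{1+\gamma/8}.
\end{equation}
If $|s|\le1+a$, then $\ell\ge\frac12$, and this is \eqref{eq:I} for $\mathcal I(f,\psi)$. Otherwise put $\delta=\sqrt a/s$ and $\delta'=a/s$. Both have modulus at most $\min\{1,2\ell\}$, and $M(\delta e_2-e_1)=\delta'e_2$. The substitution $z\mapsto z+\delta e_2-e_1$ shows that
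\[
\mathcal I\big(g(\cdot+e_1),\psi\big)=\mathcal I\big(g(\cdot+\delta e_2),\psi(\cdot+\delta'e_2)\big).
\]
Therefore
\[
\cSH_\psi f(a,s,t)=\mathcal I\big(g-g(\cdot+\delta e_2),\psi\big)+\mathcal I\big(g(\cdot+\delta e_2),\psi-\psi(\cdot+\delta'e_2)\big).
\]
By \eqref{eq:I}, the two terms are $\lesssim k\ell^2$ and $\lesssim k\ell^{1+\gamma/8}$. This proves \eqref{eq:decay}.

Right multiplication by $u\in U$ changes $k$ and $\ell$ by bounded factors, so $(\cSH_\psi f)^\sharp$ also satisfies \eqref{eq:decay}. The functions $f$ and $\psi_u$, $u\in U$, are supported in a fixed square $\Omega'$. Hence $(\cSH_\psi f)^\sharp$ vanishes unless $t\in M\Omega'-\Omega'$. This set has area
\[
\lesssim1+a^{3/2}+|s|\sqrt a\lesssim(1+a)^{3/2}\ell^{-1}.
\]
As $\int\ell^{1+\gamma/4}ds\lesssim1+a$, we conclude that
\[
\|(\cSH_\psi f)^\sharp\|_2^2\lesssim\int_0^\infty k^2(1+a)^{5/2}\,\frac{da}a<\infty .
\]

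(ii). We superpose strongly sheared copies of $\psi$ whose horizontal edges all lie in one vertical strip. Replacing $\psi$ by $\psi_y$ replaces $F_R(x)$ by $F_R(xy)$ and leaves the defect unchanged. So we may assume that the line in the hypothesis is $\{r=0\}$. Let $\supp\psi\subset(-L,L)^2$.

The function $\zeta(p,r)=\int_{-L}^p\psi(q,r)\,dq$ is supported in the same square. Put $\kappa=\partial_2\psi$. Then $\lambda=\partial_2\zeta$ is the finite measure given by
\begin{equation}\label{eq:lambda}
\int G\,d\lambda=\int\Big(\int_q^LG(p,r)\,dp\Big)\,d\kappa(q,r).
\end{equation}
Its restriction to $\{r=0\}$ is $H(p)\,dp$, where $H(p)=\kappa((-L,p]\times\{0\})1_{(-L,L)}(p)$. The function $H$ is bounded, compactly supported, and nonzero.

\emph{Step 1: A one-dimensional estimate.} For a Schwartz function $g$ on $\RR$, let
\[
\cC g(\nu)=\sup_{\alpha<\beta}\Big|\int_\alpha^\beta g(p)e^{-2\pi i\nu p}\,dp\Big|.
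\]
The Carleson--Hunt theorem \cite{Car66,Hun68}, in its version for the line, states that $\|\cC g\|_2\lesssim\|g\|_2$. For $s>0$ and $\omega\ne0$, put
\[
G(p,r)=g(p-sr)e^{2\pi i\omega r},\qquad J_s(g,\omega)=s\iint G\,\overline\psi\,dp\,dr .
\]
Integration by parts in $r$ gives $\iint G\overline\psi=\int\big(\int_{r'}^LG(p,r)\,dr\big)\,d\overline\kappa(p,r')$. The inner integral has modulus at most $s^{-1}\cC g(\omega/s)$. The same argument applies to $\zeta$ and $\lambda$. Hence
\begin{equation}\label{eq:J1}
|J_s(g,\omega)|\le\|\kappa\|\,\cC g(\omega/s),\qquad\Big|\iint G\overline\zeta\Big|\le\|\lambda\|\,s^{-1}\cC g(\omega/s).
\end{equation}
Since $\psi=\partial_1\zeta$ and $-s\,\partial_1G=\partial_2G-2\pi i\omega G$, we also have
\begin{equation}\label{eq:J2}
J_s(g,\omega)=-\int G\,d\overline\lambda-2\pi i\omega\iint G\overline\zeta .
\end{equation}
By \eqref{eq:lambda}, the first term has modulus at most $\sqrt{2L}\,\|\kappa\|\|g\|_2$. Write $\nu=\omega/s$. Using \eqref{eq:J1} for $|\nu|\ge1$, and \eqref{eq:J2} with \eqref{eq:J1} for $|\nu|\le1$, we find
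\[
|J_s(g,\omega)|\lesssim\|g\|_2+\min\{1,|\nu|\}\,\cC g(\nu).
\]
Now $ds/s=|d\nu/\nu|$ and $\min\{1,\nu^2\}\le|\nu|$. Thus, uniformly in $N>0$ and $\omega$,
\begin{equation}\label{eq:J3}
\int_N^{2N}|J_s(g,\omega)|^2\,\frac{ds}s\lesssim\|g\|_2^2 .
\end{equation}
Next let $s\to\infty$. The last term of \eqref{eq:J2} tends to $0$, since $\cC g\le\|g\|_1$. Also $G\to0$ boundedly off the line $\{r=0\}$. Hence
\begin{equation}\label{eq:J4}
J_s(g,\omega)\to-\ip gH,\qquad|J_s(g,\omega)|\le\|\kappa\|\|g\|_1 .
\end{equation}

\emph{Step 2: Measures escaping to infinity.} Let $\mu_N$ be the image of the measure $(\log2)^{-1}s\,ds\,db$ on $[N,2N]\times\RR$ under the map $(s,b)\mapsto(1,s,(sb,b))$. For a Schwartz function $f$,
\[
\cSH_\psi f(1,s,(sb,b))=\iint f(p-sr,r+b)\,\overline{\psi(p,r)}\,dp\,dr .
\]
The Fourier transform of this expression in $b$ is $s^{-1}J_s(f_\omega,\omega)$, where $f_\omega(p)=\int f(p,r)e^{-2\pi i\omega r}dr$. Therefore
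\[
\int|\cSH_\psi f|^2d\mu_N=\frac1{\log2}\int_\RR\int_N^{2N}|J_s(f_\omega,\omega)|^2\,\frac{ds}s\,d\omega .
\]
By \eqref{eq:J3} and Fatou's lemma, the operators $T_{\mu_N}$ are uniformly bounded on $L^2(\RR^2)$. By \eqref{eq:J4} and dominated convergence, they converge weakly to the operator $T$ given by
\[
\ip{Tf}f=\int_\RR|\ip{f(\cdot,r)}H|^2\,dr .
\]
In particular, $\tr(RT_{\mu_N})\to\tr(RT)$ for every trace class operator $R$.

\emph{Step 3: Averaging.} Let $(R_1,R_2)$ be a test pair. Its conjugates under $\sigma$ are test pairs too, and the supports of the $\mu_N$ leave every compact set. So \eqref{eq:FR} and Step 2 give
\[
\tr(R_1\sigma(y)T\sigma(y)^*)\le\tr(R_2\sigma(y)T\sigma(y)^*)\qquad(y\in\bS).
\]
For $y=(a,0,(t_1,0))$, the conjugation replaces $H$ by $a^{1/2}H(a\cdot{}-t_1)$ in the definition of $T$. We integrate over $t_1\in\RR$ and obtain
\[
\tr(R_1X_a)\le\tr(R_2X_a)\qquad(a>0),
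\]
where $X_a$ is the Fourier multiplier with the bounded symbol $|\hat H(\xi_1/a)|^2$.

If $\hat H(0)\ne0$, then letting $a\to\infty$ gives $\tr R_2\ge1$. Otherwise we integrate against $da/a$. This replaces $X_a$ by $c_+P_++c_-P_-$, where $c_\pm=\int_0^\infty|\hat H(\pm q)|^2\,dq/q$. Both numbers are finite and positive, since $\hat H$ is a nonzero entire function in $L^2(\RR)$ that vanishes at $0$. Hence $\tr R_2\ge\min c_\pm/\max c_\pm$. In either case $\theta(\psi)>0$. \qed

\subsubsection{Proof of Proposition \ref{prop:nonlinear}}\label{proof:nonlinear}

Let
\[
m(\eta)=|\eta_1|^{3/4}(1+\eta_1^2)^{-1}(1+\eta_2^2)^{-1/2}.
\]
We shall show that $\psi\in\cB_*$ whenever $\hat\psi$ is smooth on $\{\eta_1\ne0\}$ and
\begin{equation}\label{eq:symbol}
|\hat\psi-m|\le\frac m4,\qquad|\partial_1^j\partial_2^k\hat\psi(\eta)|\le C_{jk}\,|\eta_1|^{-j}(1+|\eta_2|)^{-k}m(\eta)\quad(j,k\ge0).
\end{equation}

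This implies the proposition. Indeed, take real, nonzero $\phi_1,\phi_2\in C_c^\infty(\RR)$ with $\int\phi_1=0$ and $\phi_2(0)\ne0$, and put $\phi(p,r)=\phi_1(p)\phi_2(r)1_{[0,\infty)}(r)$. The $(k+1)$-st derivative of $r^k\phi_2(r)1_{[0,\infty)}(r)$ is a finite measure, and $\hat\phi_1$ is a Schwartz function vanishing at $0$. So $\hat\phi$ satisfies the derivative bounds in \eqref{eq:symbol}. Let $\psi''$ be the real function with Fourier transform $m$, and let $\psi'=\psi''+\eps\phi$. For small $\eps>0$, both satisfy \eqref{eq:symbol}. But $\theta(\eps\phi)=1$ by Theorem \ref{theo:compact}(ii) and Proposition \ref{prop:zeroone}.

Now assume \eqref{eq:symbol}. Then $\psi$ is admissible. Fix a unit vector $f$ with $0\le\hat f\in C_c^\infty((1,2)\times(-1,1))$. For $L\ge2$, define the unit vector $g$ by $\hat g(\xi)=L^{1/2}\hat f(L\xi_1,\xi_2)$. Write $f^c=f(\cdot-c)$ and $g^c=g(\cdot-c)$ for $c\in\RR^2$, and put
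\[
R_1=\frac1L\int_0^Lf^{qe_1}\otimes f^{qe_1}\,dq,\qquad R=\int_{\RR^2}v(c)\,g^c\otimes g^c\,dc,
\]
where $v(c)=L^{-1}(1+|c_1|/L+|c_2|)^{-3}$. Then $\tr R_1=1$, and $\tr R$ does not depend on $L$. With $b=M^{-1}t$ and $\eta$ as in \eqref{eq:fourier},
\begin{equation}\label{eq:osc}
\cSH_\psi f^c(x)=a^{-3/4}\int\hat f(\xi)\,\overline{\hat\psi(\eta)}\,e^{2\pi i\xi\cdot(b-c)}\,d\xi,
\end{equation}
and likewise for $g$. Note that $\partial_{\xi_1}=a^{-1}\partial_{\eta_1}-sa^{-1}\partial_{\eta_2}$ and $\partial_{\xi_2}=a^{-1/2}\partial_{\eta_2}$.

\emph{Step 1: The region $|s|\ge2L(1+a)$.} In this step all constants are independent of $L$. On the supports of $\hat f$ and $\hat g$ we have $|s|\xi_1/a\ge\max\{2,4a^{-1/2}\}$. Hence $1+|\eta_2|\asymp|s|\xi_1/a$, and
\[
m(\eta)\asymp(\xi_1/a)^{-1/4}(1+\xi_1^2/a^2)^{-1}|s|^{-1}.
\]
Put $n=a^{-1/2}(1+a^{-2})^{-1}|s|^{-1}$. On $\supp\hat f$, each $\xi$-derivative of $a^{-3/4}\hat\psi(\eta)$ is $\lesssim n$ by \eqref{eq:symbol}. Integration by parts in \eqref{eq:osc} gives $|\cSH_\psi f^c(x)|^2\lesssim n^2(1+|b-c|)^{-5}$. For $0\le q\le L$ we have $(1+|b-qe_1|)^{-3}\lesssim L\,v(b)$. Therefore
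\[
F_{R_1}(x)\lesssim n^2v(b).
\]

On $\supp\hat g$ we have $a^{-3/4}m(\eta)\gtrsim L^{1/4}n$. Suppose that $|b_1-c_1|\le L/20$ and $|b_2-c_2|\le1/20$. Then $|2\pi\xi\cdot(b-c)|\le\pi/3$ on $\supp\hat g$, so the integrand in the formula for $\cSH_\psi g^c(x)$ has real part at least $\hat g(\xi)m(\eta)/4$. Since $\int\hat g\asymp L^{-1/2}$, it follows that $|\cSH_\psi g^c(x)|\gtrsim L^{-1/4}n$. These $c$ form a rectangle of area $L/100$ on which $v(c)\asymp v(b)$. Hence
\[
F_R(x)\gtrsim L^{1/2}n^2v(b).
\]
Thus $F_{R_1}\le CL^{-1/2}F_R$ in this region, with $C$ independent of $L$.

\emph{Step 2: The region $|s|<2L(1+a)$.} Here constants may depend on $L$. First let $a\ge1$, so that $|s|\le4La$. Each $\xi$-derivative of $\hat\psi(\eta)$ is then $\lesssim a^{-3/4}$ on $\supp\hat f$, and \eqref{eq:osc} gives
\[
F_{R_1}(x)\lesssim a^{-3}(1+|b|)^{-3}.
\]
Next let $a\le1$, so that $|s|\le4L$ and $M$ is bounded. We write
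\[
\cSH_\psi f^c(x)=a^{3/4}\int\widehat{f^c}(M^T\eta)\,\overline{\hat\psi(\eta)}\,e^{2\pi i\eta\cdot t}\,d\eta .
\]
The integrand is supported in $\{\eta_1\ge1,\ |\eta_2|\le(4L+1)\eta_1\}$. On this set $m$ is integrable, and each derivative of $\hat\psi$ is $\lesssim m$. Integration by parts gives
\[
F_{R_1}(x)\lesssim a^{3/2}(1+|t|)^{-3}.
\]

Let $\Phi$ equal these two majorants on the respective parts of the region, and $0$ elsewhere. Right multiplication by an element of $U$ changes $a$, $1+|s|$, and $1+|t|$ by bounded factors. In the first part it changes $b$ by a bounded amount, because $M^{-1}$ is bounded there. Using $dt=a^{3/2}db$ in the first part, we obtain
\[
\int\Phi^\sharp\lesssim\int_{a\gtrsim1}a^{-3}\cdot a^{3/2}\cdot a\,\frac{da}a+\int_{a\lesssim1}a^{3/2}\,\frac{da}a<\infty .
\]

The two steps give $F_{R_1}\le CL^{-1/2}F_R+C_L\Phi$ on all of $\bS$, with $\Phi\in W(L^\infty,L^1)$. By Lemma \ref{lem:amalgam}, $\theta(\psi)\le CL^{-1/2}\tr R$. Letting $L\to\infty$ proves that $\theta(\psi)=0$. \qed

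\end{document}
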